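\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ai}{\ensuremath{A_\infty}}
\newcommand{\gf}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{abstract}
Kontsevich's ribbon graph construction assigns classes in $H^k(\M_{g,n})$ to a finite-dimensional minimal $\ai$-algebra with an even invariant inner product. Hamilton and Lazarev proved that these classes are homotopy invariants. We compute them, for every such algebra, in the range $2k<2g-2+n$: only the simple direct factors of the underlying associative algebra contribute, and the answer is a polynomial in the $\kappa$ classes. This range is optimal. As applications we determine when two algebras have the same class in this range, and show that there are cohomology classes of even degree which the construction cannot produce.
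\end{abstract}
\title{Characteristic classes of $\ai$-algebras and their simple factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\ai$-algebra, graph homology, moduli space of curves, Frobenius algebra, invariant theory.}
\maketitle
\tableofcontents

\section{Introduction}

The cohomology of the moduli spaces $\M_{g,n}$ of curves with marked points is computed by a complex of ribbon graphs. Kontsevich \cite{kont} observed that an $\ai$-algebra with an invariant inner product, also called a \emph{symplectic} $\ai$-algebra, determines a cycle in this complex; see also \cite{PS}. Igusa \cite{igusa} and Mondello \cite{mondello} proved that the classes of the one-dimensional algebras span the polynomials in the $\kappa$ classes. Hamilton and Lazarev \cite{HL} recast the construction in terms of Lie algebra homology, called the result the \emph{characteristic class} of the algebra, and proved that it is a homotopy invariant.

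Two questions arise. Which algebras have the same class, and which classes occur? The theorem of Hamilton and Lazarev gives a sufficient condition for the first, and they point out that it is not necessary. Since then Amorim and Tu \cite{AT} have shown that tensor products go to cup products, and Lazarev and Schedler \cite{LS} have treated curved algebras. In the neighbouring setting of closed field theories, Teleman \cite{teleman} has classified the \emph{semisimple} theories. We know of no earlier computation of the classes of an arbitrary algebra.

We give such a computation. Let $A$ be a finite-dimensional minimal symplectic $\ai$-algebra with an even inner product, and write $c^k_{g,n}(A)\in H^k(\M_{g,n})$ for the components of its class. The simple direct factors of the associative superalgebra $(A,m_2)$ have the form $\End(\gf^{p_i|q_i})$, and each of them determines a one-dimensional $\ai$-algebra $\gf_{x^{(i)}}$. Our main result, Theorem \ref{thm_main}, states that
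\[ c^k_{g,n}(A)=\sum_i |p_i-q_i|^n\,c^k_{g,n}(\gf_{x^{(i)}})\qquad\text{whenever}\quad 2k<2g-2+n. \]
No unit, smoothness, semisimplicity or integer grading is assumed. The range is larger than Harer's stable range, which is roughly $3k\leq 2g$, and it grows with $n$. It is optimal: one two-dimensional algebra violates the formula on the line $2k=2g-2+n$ in every positive even genus.

Both questions are thereby answered in this range. The characteristic classes span exactly the polynomials in the $\kappa$ classes, and two algebras have the same class if and only if their simple factors carry the same numerical data. In particular the construction is not surjective onto the cohomology of even degree. It misses $\psi_1+\ldots+\psi_n$ for all $g\geq 3$, and it misses non-tautological classes as well. Outside the range we do not compute the classes, and we leave open whether they are always polynomials in the $\kappa$ classes.

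The main step is a theorem about Frobenius algebras. After a Morita reduction and the removal of the simple factors, we show that the algebra has a filtration for which it behaves like a Calabi--Yau algebra of dimension $\frac12$. The amplitudes of graphs of low degree then vanish one by one. To find the filtration we take the best one available and, supposing it is not good enough, degenerate to a minimal vector in the sense of Kempf and Ness \cite{KN}. The use of minimal vectors on varieties of algebras is due to Lauret \cite{lauret}. The idea of obtaining semisimplicity from closure under Hermitian adjoints also appears, for associative algebras, in the work of Zhang and Yan \cite{ZY}.

Section \ref{sec_classes} collects the background on characteristic classes. Section \ref{sec_reduction} splits off the simple factors, and section \ref{sec_weightings} constructs the filtration. The main theorem and its optimality are proved in section \ref{sec_main}, and section \ref{sec_applications} contains the applications.

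\subsection{Notation and conventions}

We work over $\gf$. Superspaces $A=A_{\bar0}\oplus A_{\bar1}$ are finite-dimensional, and the parity of $a$ is written $|a|$. An \emph{inner product} is an even, nondegenerate, supersymmetric bilinear form. The inverse tensor is denoted by $C\in A\otimes A$.

We assume that $n\geq1$ and $2g-2+n>0$, and put $H^k_{g,n}:=H^k(\M_{g,n};\gf)^{S_n}$. The classes $\kappa_j\in H^{2j}_{g,n}$ are those of Arbarello and Cornalba \cite{AC}.

Graphs are connected. The sets of vertices and edges of $\Gamma$ are $V(\Gamma)$ and $E(\Gamma)$. Legs are not counted as edges, and $\chi(\Gamma):=|V(\Gamma)|-|E(\Gamma)|$. The boundary cycles of a ribbon graph are its \emph{faces}. A \emph{corner} is a pair of consecutive half-edges at a vertex; each corner lies in one face.

\section{$\ai$-algebras and graph homology classes} \label{sec_classes}

In this section we fix terminology and state the known results on characteristic classes that we use.

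\subsection{Symplectic $\ai$-algebras}

An $l$-linear form $\phi$ on a superspace is \emph{cyclic} if
\begin{equation} \label{eqn_cyclic}
\phi(a_1,\ldots,a_l)=(-1)^{l-1+|a_l|(|a_1|+\ldots+|a_{l-1}|)}\phi(a_l,a_1,\ldots,a_{l-1}).
\end{equation}

\begin{defi}
A \emph{symplectic $\ai$-algebra} is a superspace $A$ with an inner product and an $\ai$-structure $m_2,m_3,\ldots$, with $m_1=0$, such that the forms
\[ \phi_l(a_1,\ldots,a_l):=\langle m_{l-1}(a_1,\ldots,a_{l-1}),a_l\rangle,\qquad l\geq3, \]
are cyclic. The form $\phi_l$ has the parity of $l-1$. We write $ab$ for $m_2(a,b)$.
\end{defi}

In the language of \cite{HL} these are the minimal algebras whose symplectic form is even and of order zero. After a parity shift the cyclic forms become a Lie superalgebra of Hamiltonians, whose bracket contracts one argument of each form with $C$. The $\phi_l$ become the components $h_l$ of an odd Hamiltonian $h$ with $\{h,h\}=0$, and $\{h_3,-\}$ is, up to signs, the differential of Connes' complex of cyclic cochains. The two lowest components of $\{h,h\}=0$ say that the product is associative and that $\phi_4$ is a cocycle:
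\begin{multline} \label{eqn_cocycle}
\phi_4(a_1a_2,a_3,a_4,a_5)-\phi_4(a_1,a_2a_3,a_4,a_5)+\phi_4(a_1,a_2,a_3a_4,a_5)\\
-\phi_4(a_1,a_2,a_3,a_4a_5)\pm\phi_4(a_5a_1,a_2,a_3,a_4)=0.
\end{multline}

\subsection{Characteristic classes}

Let $\Gamma$ be an oriented ribbon graph without legs whose vertices have valency at least three. If it has genus $g$ and $n$ faces, then $-\chi(\Gamma)=2g-2+n$. Its \emph{degree} is the sum over its vertices of the valency minus three. For fixed $g$ and $n$ the homology of the ribbon graph complex in degree $k$ is $H^k_{g,n}$.

The \emph{amplitude} $F_A(\Gamma)$ is obtained by placing $\phi_l$ at each $l$-valent vertex and $C$ on each edge, and contracting. Given a basis of $A$, it is a signed sum over \emph{states}, that is, over assignments of basis vectors to the half-edges. The chain $\sum_\Gamma F_A(\Gamma)\Gamma/|\Aut(\Gamma)|$ is a cycle, and we denote the components of its class by $c^k_{g,n}(A)\in H^k_{g,n}$. They vanish for odd $k$. The class considered in \cite{HL}, which includes disconnected graphs, is the exponential of this one.

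\begin{theorem}[{\cite[\S6]{HL}}] \label{thm_invariance}
Algebras related by a symplectic $\ai$-isomorphism have the same classes $c^k_{g,n}$.
\end{theorem}

\subsection{One-dimensional algebras}

For a sequence $x=(x_0,x_1,\ldots)$ let $\gf_x$ be the algebra spanned by an even vector $u$ with $\langle u,u\rangle=1$ and $\phi_{2j+3}(u,\ldots,u)=x_j$. For a partition $\mu$ let $W_\mu\in H^{2|\mu|}_{g,n}$ be the class of the cycle formed by the graphs which have one vertex of valency $2\mu_i+3$ for each part $\mu_i$ and are otherwise trivalent. With the sign conventions of \cite[\S1]{igusa}, and for $x_0\neq0$,
\begin{equation} \label{eqn_onedim}
c^{2j}_{g,n}(\gf_x)=x_0^{2(2g-2+n)}\sum_{|\mu|=j}y^\mu W_\mu,\qquad y_i:=\frac{x_i}{x_0^{2i+1}},\quad y^\mu:=\prod_i y_{\mu_i}.
\end{equation}

\begin{theorem}[\cite{igusa}, \cite{mondello}] \label{thm_kappa}
The class $W_\mu$ is a polynomial in $\kappa_1,\kappa_2,\ldots$ whose coefficients do not depend on $g$ and $n$. This polynomial is a nonzero multiple of $\prod_i\kappa_{\mu_i}$ plus a combination of monomials with fewer factors.
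\end{theorem}

\section{Reduction to basic algebras} \label{sec_reduction}

In this section we separate the contribution of the simple factors from the rest. All statements here hold in every degree.

A \emph{simple factor} of an associative superalgebra is an ideal which is a simple unital superalgebra. A simple superalgebra is either $\End(\gf^{p|q})$ or $\End(\gf^p)\otimes\gf[\theta]$, with $\theta$ odd and $\theta^2=1$. We call these types M and Q. In type Q every even element $a$ is the supercommutator $\frac12[a\theta,\theta]$, so there is no invariant inner product. Hence the simple factors of a symplectic $\ai$-algebra have type M. A unital superalgebra is \emph{basic} if its quotient by its radical is a product of copies of $\gf$.

\subsection{Adjoining a unit}

\begin{lemma} \label{lem_unit}
For every symplectic $\ai$-algebra $A$ there is another one, $A'$, whose product is unital and which has the same amplitudes and isomorphic simple factors.
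\end{lemma}

\begin{proof}
Put $A':=\gf1\oplus A\oplus\gf\omega$. Here $1$ and $\omega$ are even, isotropic and orthogonal to $A$, and $\langle1,\omega\rangle=1$. Let $1$ be the unit, let $\omega$ annihilate $A\oplus\gf\omega$, and let the new product of $a,b\in A$ be $ab+\langle a,b\rangle\omega$. Extend the $\phi_l$ with $l\geq4$ by zero. The $\ai$-relations hold: they follow from those of $A$, from strict unitality and, for the coefficient of $\omega$, from \eqref{eqn_cyclic}.

In a contributing state, $1$ and $\omega$ occur equally often, because the edges pair them. A vertex at which either occurs has arguments $(1,a,b)$ or $(1,1,\omega)$ up to order, and so sees $1$ more often than $\omega$. Therefore neither occurs, and $F_{A'}=F_A$.

A simple factor of $A'$ is annihilated by $\omega$, so it lies in $A\oplus\gf\omega$ and projects isomorphically onto a simple factor of $A$. Conversely, a simple factor $\Sigma$ of $A$ lifts to the simple factor $(\Sigma\oplus\gf\omega)^2$.
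\end{proof}

\subsection{Balanced structures}

\begin{defi}
Let $s\in A$. A cyclic form $\phi$ is \emph{$s$-balanced} if $\phi(a_1s,a_2,\ldots)=\phi(a_1,sa_2,\ldots)$. It is \emph{$S$-balanced} if this holds for all $s$ in the subalgebra $S$.
\end{defi}

\begin{rem} \label{rem_slide}
To \emph{insert} $s$ in a corner of a graph means to multiply the argument on the first half-edge of that corner by $s$ on the right. The inner product and $\phi_3$ are always $s$-balanced. Suppose that the forms at all the vertices are $s$-balanced. Then $s$ can be moved to the second half-edge of the corner, and from there along the edge to the next corner of the same face. We call this \emph{sliding}. It preserves the amplitude, with the usual Koszul signs. When two elements inserted in one face meet, they multiply.
\end{rem}

Suppose that the product on $A$ is unital, with radical $J$. By the Wedderburn--Malcev theorem $A=S\oplus J$ for a semisimple sub-superalgebra $S$ containing $1$.

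\begin{lemma} \label{lem_balanced}
There is a symplectic $\ai$-isomorphism, preserving $m_2$, from $A$ to a structure all of whose forms are $S$-balanced.
\end{lemma}

\begin{proof}
The inclusion of the $S$-balanced cyclic cochains into all cyclic cochains is a quasi-isomorphism, cf.\ \cite{kadison} and \cite[\S1.2]{loday}. Indeed $S$ is separable, so the bar resolution of $A$ relative to $S$ is a projective bimodule resolution. This gives the statement for Hochschild cochains, and Connes' exact sequence gives it for cyclic cochains. The bracket of two balanced forms is balanced, since elements of $S$ slide along the contracted edge.

Suppose that $h_3,\ldots,h_{l-1}$ are balanced, where $l\geq4$. The equation $\{h,h\}=0$ expresses $\{h_3,h_l\}$ in terms of brackets of $h_4,\ldots,h_{l-1}$. So $h_l$ is a cocycle in the acyclic complex of cochains modulo balanced cochains. Hence $h_l-\{h_3,\xi\}$ is balanced for some even Hamiltonian $\xi$ of order $l-1$. The symplectomorphism $\exp\{\xi,-\}$ replaces $h_l$ by this form and fixes the lower terms. The composite of these maps over all $l$ converges.
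\end{proof}

\subsection{Splitting off the simple factors}

\begin{prop} \label{prop_split}
Let $A$ be a symplectic $\ai$-algebra with simple factors $\End(\gf^{p_i|q_i})$, $1\leq i\leq r$, and put $N_i:=|p_i-q_i|$. There exist sequences $x^{(i)}$ with $x^{(i)}_0\neq0$, a symplectic $\ai$-algebra $B$ and an even element $z\in B$ such that:
\begin{enumerate}
\item the algebra $(B,m_2)$ is basic and has no simple factors;
\item for all $g,n,k$, the class $c^k_{g,n}(A)-\sum_iN_i^n\,c^k_{g,n}(\gf_{x^{(i)}})$ is represented by the amplitudes of $B$ with $z$ inserted once in each face.
\end{enumerate}
If $(A,m_2)$ is semisimple then one can take $B=0$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem_unit} and \ref{lem_balanced} and Theorem \ref{thm_invariance}, we may assume that $A$ is unital and $S$-balanced. Fix a graph $\Gamma$, and let $F(s_1,\ldots,s_n)$ be its amplitude with $s_j\in S$ inserted in the $j$th face. If $ss'$ is inserted in a face, we can slide $s'$ once around that face. This shows that $F$ vanishes on supercommutators in each variable.

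Write each type M factor of $S$ as $\End(\gf^{p_i|q_i})$ with $p_i\geq q_i$. Let $e_i$ be its projection onto one even basis vector, and put $N_i:=p_i-q_i$. Modulo supercommutators, the unit of this factor is $N_ie_i$, and the unit of a type Q factor is zero. Hence
\[ F_A(\Gamma)=F(1,\ldots,1)=F(z',\ldots,z'),\qquad z':=\sum_iN_ie_i. \]
Put $e:=\sum_ie_i$. Since $z'=z'e$ and $e^2=e$, we can slide copies of $e$ to both sides of every edge. So the amplitude may be computed in $eAe$, with $z'$ inserted in each face. As the forms are balanced, $eAe$ is a symplectic $\ai$-subalgebra, and it is basic.

The simple factors of $eAe$ are those $\gf e_i$ which are ideals in it. For such an $i$ we have $e_iJe_i=0$, so $e_iJ=Je_i=0$ by nondegeneracy, and the $i$th factor of $S$ is a simple factor of $A$. Conversely every simple factor of $A$ arises in this way. Number these indices $1,\ldots,r$. Then
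\[ eAe=\gf e_1\oplus\ldots\oplus\gf e_r\oplus B, \]
where $B$ is basic and has no simple factors. This is a direct sum of $\ai$-algebras, because the forms are balanced for the central idempotents $e_1,\ldots,e_r$. The amplitude of a connected graph is additive in direct sums. Finally $\gf e_i\cong\gf_{x^{(i)}}$, where
\begin{equation} \label{eqn_x}
x^{(i)}_j:=\phi_{2j+3}(u_i,\ldots,u_i),\qquad u_i:=\langle e_i,e_i\rangle^{-1/2}e_i,
\end{equation}
and on this summand $z'$ contributes a factor $N_i$ for each face. Let $z$ be the component of $z'$ in $B$. In the semisimple case we omit Lemma \ref{lem_unit}, and then $B=0$.
\end{proof}

\section{Weightings of Frobenius algebras} \label{sec_weightings}

Throughout this section $A$ is a nonzero basic superalgebra with no simple factors and with an invariant inner product. We put $\phi_3(a,b,c):=\langle ab,c\rangle$, and $\phi_4$ is any odd cyclic form satisfying \eqref{eqn_cocycle}. The higher $\ai$-relations will not be needed.

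\subsection{Weightings and networks}

\begin{defi}
A \emph{weighting of level $d\geq0$} is a decomposition $A=\bigoplus_{0\leq t\leq d}A^t$ into sub-superspaces, indexed by real \emph{weights} $t$, such that for homogeneous elements:
\begin{enumerate}
\item if $\langle a,b\rangle\neq0$, then the weights of $a$ and $b$ add up to $d$;
\item if $\phi_l(a_1,\ldots,a_l)\neq0$ with $l\in\{3,4\}$, then the weights of the $a_i$ add up to at most $d+l-3$.
\end{enumerate}
\end{defi}

The rest of the section proves the following theorem.

\begin{theorem} \label{thm_weighting}
The algebra $A$ has a weighting of level $\frac12$.
\end{theorem}

A \emph{network} is a ribbon graph with vertices of valency three or four, possibly with legs. Each edge is labelled by a parity, and each leg by an even or odd element of $A$. Its \emph{value} is the contraction of the forms $\phi_3,\phi_4$ at the vertices with the elements on the legs and, on each edge, with the part of $C$ of the given parity. As all parities are fixed, Koszul signs affect only the overall sign of the value, and we ignore them. We also allow two legs joined to each other, with value $\langle a,b\rangle$ and $\chi=1$. Let $v_l$ denote the number of $l$-valent vertices.

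Suppose that $A$ has a weighting of level $d$. In a contributing state each edge carries total weight $d$, and each leg carries a nonnegative weight. Adding up the weights at the vertices, we find that every network of nonzero value satisfies
\begin{equation} \label{eqn_inequality}
v_4+d\chi\geq0.
\end{equation}

\begin{lemma} \label{lem_trivalent}
A network with $v_4=0$ and $\chi<0$ has value zero.
\end{lemma}

\begin{proof}
Write $A=\bigoplus_i\gf e_i\oplus J$, with $e_i$ orthogonal idempotents. The ideal $J^\perp$ annihilates $J$ on both sides. If it were not contained in $J$, it would contain a unit of some local ring $e_iAe_i$. It would then contain $e_i$, and $\gf e_i$ would be a simple factor. So $J^\perp\subset J$, and the inner product vanishes on $J^\perp$. Equivalently, $C\in J\otimes A+A\otimes J$.

Choose a connected spanning subgraph with exactly one cycle. Orient the cycle cyclically and the other edges of the subgraph towards the cycle. Orient the remaining edges arbitrarily, and the legs inwards. Every vertex now has an outgoing edge, and since $\chi<0$ some vertex has at least two.

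Regard each vertex as a map from its incoming to its outgoing half-edges, and filter $A$ by the powers of $J$. With one output the map is the product, which respects the filtration. With two outputs it is multiplication by $C$, and with three it is a product of two copies of $C$. Both of these strictly raise the filtration. So in a contributing state, for a basis adapted to the filtration, the total order of all outputs exceeds that of all inputs. This is impossible, since every output is also an input.
\end{proof}

\subsection{Extremal networks}

From now on we suppose that Theorem \ref{thm_weighting} fails, and seek a contradiction. We use the Hilbert--Mumford criterion in the following form \cite[\S2]{king}. Let a reductive group act linearly on a vector space, let $\vartheta$ be a character, and let $P$ be a vector. Suppose that $\langle\vartheta,\gamma\rangle\geq0$ for every one-parameter subgroup $\gamma$ such that $\lim_{t\to0}\gamma(t)P$ exists. Then for some $m\geq1$ there is a polynomial of weight $\vartheta^m$ which does not vanish at $P$.

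\begin{lemma} \label{lem_extremal}
There is a largest level $d$ of a weighting, and $0<d<\frac12$. Moreover there is a network of nonzero value with $\chi<0$ and $v_4+d\chi=0$.
\end{lemma}

\begin{proof}
The level $0$ occurs, and multiplying all weights by a number in $[0,1]$ turns a weighting into a weighting. For a fixed basis, the conditions on $d$ and on the weights of the basis vectors form a system of linear equations and weak inequalities with integer coefficients. The system depends only on which entries of the inner product, of $\phi_3$ and of $\phi_4$ are nonzero, so only finitely many systems arise. It follows that the set of levels is an interval $[0,d]$ with $d=p/q<\frac12$ rational, where $q>0$.

Let $a_1,\ldots,a_N$ be a basis of $A$ made of even and odd vectors, and consider
\[ P:=(\phi_3,\phi_4,a_1,\ldots,a_N)\in(A^*)^{\otimes3}\oplus(A^*)^{\otimes4}\oplus A^{\oplus N}. \]
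The group $O(A_{\bar0})\times Sp(A_{\bar1})$ acts on this space. Let $(\sigma,\tau)\in(\gf^\times)^2$ act on the three summands by $\sigma^{-1}$, $\sigma^{-2}\tau$ and $\sigma$ respectively. Put $\vartheta:=\sigma^{-2q}\tau^p$.

A one-parameter subgroup $\gamma$ of the product consists of an integer grading of $A$, for which the inner product has weight zero, and a subgroup $(t^\alpha,t^\beta)$. Add $\alpha$ to all the weights, and put $\delta:=2\alpha$. The inner product now has weight $\delta$. The limit of $\gamma(t)P$ exists precisely when all weights lie in $[0,\delta]$, the nonzero entries of $\phi_3$ have total weight at most $\delta$, and those of $\phi_4$ have total weight at most $\delta+\beta$.

We claim that then $\langle\vartheta,\gamma\rangle=q(d\beta-\delta)\geq0$. If $\beta>0$, dividing by $\beta$ gives a weighting of level $\delta/\beta$, so $\delta\leq d\beta$. If $\beta\leq0$ then $\delta=0$, since otherwise rescaling would give weightings of every level. If in addition $\beta<0$, then $\phi_4=0$, and so $d=0$ by rescaling again. This proves the claim.

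Hence some polynomial of weight $\vartheta^m$ is nonzero at $P$. By the first fundamental theorem for the orthogonal and symplectic groups \cite{weyl}, it is a linear combination of products of values of networks. A network with $\ell$ legs has weight $\sigma^{\ell-v_3-2v_4}\tau^{v_4}=\sigma^{2\chi}\tau^{v_4}$. So there is a collection of networks of nonzero value with $\sum\chi=-qm$ and $\sum v_4=pm$. For these $\sum(v_4+d\chi)=0$, and by \eqref{eqn_inequality} every summand is zero. One of the networks has $\chi<0$. Finally $d>0$, by Lemma \ref{lem_trivalent}.
\end{proof}

We fix this value of $d$. The next definition records the properties of the associated graded algebra which survive further degeneration.

\begin{defi}
A \emph{graded model} is a superspace $U=\bigoplus_{0\leq t\leq d}U^t$ with an inner product of weight $d$, an even cyclic form $\eta_3$ homogeneous of weight $d$, and an odd cyclic form $\eta_4$ homogeneous of weight $d+1$, such that:
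\begin{enumerate}
\item the product defined by $\langle ab,c\rangle=\eta_3(a,b,c)$ is associative, though possibly not unital;
\item $\eta_4$ satisfies \eqref{eqn_cocycle};
\item for $a,b,c\in U^0$ the element $(ab-ba)c$ is nilpotent, and so is $ab$ if $a$ is odd.
\end{enumerate}
Its \emph{kernel} is $K:=\{w\in U:\eta_4(w,-,-,-)=0\}$.
\end{defi}

Putting $a_2=w$ in \eqref{eqn_cocycle} shows that $\eta_4$ is $w$-balanced for every $w\in K$. Since $3d<d+1$, we have $U^0\subset K$. So in a graded model the elements of weight zero slide along faces.

Choose a weighting of $A$ of level $d$. Let $U$ be the space $A$ with this grading, and let $\eta_3$ and $\eta_4$ be the parts of $\phi_3$ and $\phi_4$ of weights $d$ and $d+1$. The conditions on $\phi_3$ say that the subspaces $\bigoplus_{t'\geq t}A^{t'}$ form a multiplicative filtration, and $U$ is the associated graded algebra. Thus $U$ is unital, and $U^0$ is a quotient of $A$ and hence basic. Taking the part of top weight in \eqref{eqn_cocycle}, we see that $U$ is a graded model.

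For the network of Lemma \ref{lem_extremal}, equality holds in \eqref{eqn_inequality}. So only $\eta_3$, $\eta_4$ and the weight zero parts of the legs contribute to it. It therefore gives a network of nonzero value in $U$, with $\chi<0$ and all legs in $U^0$.

\subsection{Removing the legs}

Write $U^0=\bigoplus_i\gf e_i\oplus J^0$, where the $e_i$ are orthogonal idempotents and $J^0$ is the radical. We call the even and odd parts of the spaces $e_iU^te_j$ the \emph{components} of $U$. The inner product pairs each nonzero component with exactly one component. Let $G$ be the group of isometries of $U$ which preserve every component.

\begin{lemma} \label{lem_legs}
Some $G$-invariant polynomial on $(U^*)^{\otimes3}\oplus(U^*)^{\otimes4}$ vanishes at the origin but not at $(\eta_3,\eta_4)$.
\end{lemma}

\begin{proof}
Take the network just obtained. No leg meets a four-valent vertex, because $U^0\subset K$. Whenever two legs meet at a vertex, replace them by one leg carrying their product, which again lies in $U^0$. Eventually each leg has a trivalent vertex to itself. Erasing these vertices gives a network $\Gamma$ of nonzero value, without legs, but with elements of $U^0$ inserted in its corners. By linearity we may suppose that every corner contains either some $e_i$, or an even or odd element of $J^0$.

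We claim that the value is zero if some face $\Phi$ contains an element of $J^0$. Suppose first that there are at least two faces. Then some edge has $\Phi$ on exactly one side. Cutting this edge gives an operator $T$ whose trace is the value. The operator $T^m$ is given by a chain of $m$ copies of the cut graph, and the $m$ copies of $\Phi$ join into one path between the two ends of the chain. Slide all the insertions on this path to one end. Their product lies in $(J^0)^m$, which is zero for large $m$. So $T$ is nilpotent and $\tr T=0$.

Suppose next that there is only one face. Cut a non-separating edge, and let $T$ be the resulting operator. If $\tr T\neq0$, then $\tr T^m\neq0$ for some $m\geq2$. But $\tr T^m$ is the value of a connected $m$-fold cyclic cover of $\Gamma$. The face runs along the cut edge once in each direction, so the cover has $m$ faces, and each contains an element of $J^0$. This contradicts the first case, and the claim follows.

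All the insertions are therefore idempotents $e_i$. They act as projections onto sums of components, so the value of $\Gamma$, as a function of the two forms, is the required polynomial.
\end{proof}

\subsection{Minimal vectors}

\begin{lemma} \label{lem_minimal}
There is a nonzero graded model in which $K=U^0$, and $U^0$ is a purely even product of copies of $\gf$.
\end{lemma}

\begin{proof}
Choose bases of the components for which the Gram matrix of the inner product is a signed permutation matrix. Declare their union to be orthonormal for a Hermitian metric. For an operator $X$ on $U$ let $X^*$ be its Hermitian adjoint, and define $X^\top$ by $\langle Xa,b\rangle=\langle a,X^\top b\rangle$. The Gram matrix is unitary, so $(X^*)^\top=(X^\top)^*$. On even operators $\top$ is an involution, and the Lie algebra of $G$ consists of the operators which preserve the components and satisfy $X^\top=-X$.

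Replace $(\eta_3,\eta_4)$ by a point of the closure of its $G$-orbit at which $\|\eta_3\|^2+\|\eta_4\|^2$ is least. This point is nonzero by Lemma \ref{lem_legs}. It is still a graded model, because the defining conditions are polynomial identities. We keep the decomposition into components, although the $e_i$ need no longer be idempotents. The forms were balanced for the $e_i$ before the replacement. So, both before and after, they are supported on cyclically composable sequences of components. In particular, in a nonzero entry the component of one argument is determined by those of the others.

Regard $\eta_l$ as a row vector on $U^{\otimes l}$, and let $X_i$ denote $X$ acting on the $i$th factor, without signs. If $X$ is even, then by cyclicity $\eta_lX_i\eta_l^*$ does not depend on $i$. Put
\[ \rho(X):=3\,\eta_3X_1\eta_3^*+4\,\eta_4X_1\eta_4^*. \]
Let $Y$ be a Hermitian operator which preserves the components. Differentiating the norm in the direction $Y-Y^\top$, and using minimality, we get
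\begin{equation} \label{eqn_moment}
\rho(Y)=\rho(Y^\top).
\end{equation}

Let $I$ be the space of vectors $a$ for which both $\eta_3(a,-,-)$ and $\eta_4(a,-,-,-)$ vanish. Like $K$, it is the sum of its intersections with the components. Let $Y$ be the Hermitian projection onto $I$. Then $Y^\top$ is a Hermitian projection of the same rank, and $\rho(Y^\top)=\rho(Y)=0$. So the image of $Y^\top$ lies in $I$, and $Y^\top=Y$. Thus $U=I\oplus\ker Y$ is orthogonal for the inner product as well as for the metric. Replacing $U$ by $\ker Y$, we obtain a nonzero graded model which satisfies \eqref{eqn_moment} and has $I=0$.

Now let $w\in K$ be a nonzero element of one component. Let $L=L_w$ and $R$ be left and right multiplication by $w$. Then $R^\top=L$, and $L\neq0$ because $I=0$. The commutator $[R^*,R]$ is Hermitian and preserves the components, and $[R^*,R]^\top=-[L^*,L]$. Put $D:=R_1-L_2$. Both forms are $w$-balanced, that is, $\eta_lD=0$. Therefore
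\[ \|\eta_lD^*\|^2=\eta_l(D^*D-DD^*)\eta_l^*=\eta_l\big([R^*,R]_1+[L^*,L]_2\big)\eta_l^*, \]
and by \eqref{eqn_moment}
\[ 3\|\eta_3D^*\|^2+4\|\eta_4D^*\|^2=\rho([R^*,R])+\rho([L^*,L])=0. \]
Hence $\eta_3D^*=0$, which says that $(R^*a)b=a(L^*b)$. This has two consequences. Taking $a=w$ gives $LL^*=L_{R^*w}$, where $R^*w\in U^0$. Secondly,
\[ \langle a,L^*(bc)\rangle=\langle R^*a,bc\rangle=\langle a,(L^*b)c\rangle, \]
so that $L^*L_b=L_{L^*b}$ for all $b$.

Choose a polynomial $f$ with $f(0)=0$ which equals $1$ on the nonzero eigenvalues of $LL^*$. Then $f(LL^*)=L_b$ for some $b\in U^0$, and
\[ L^*=L^*f(LL^*)=L_{L^*b}. \]
So $L^*b\neq0$. Its weight is minus that of $w$, and there are no negative weights. Hence $w\in U^0$, and we conclude that $K=U^0$.

The same formula shows that the operators $L_w$ with $w\in U^0$ form an algebra closed under Hermitian adjoints. Such an algebra is semisimple, and this one is isomorphic to $U^0$ because $I=0$. A semisimple algebra has no nonzero nil right ideals. By condition (3) in the definition of a graded model, $U^0$ is therefore commutative and purely even.
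\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weighting}]
Let $U$ be as in Lemma \ref{lem_minimal}, with $U^0=\bigoplus_i\gf f_i$ for orthogonal idempotents $f_i$. Let $s_i\in U^d$ be the dual basis. The $s_i$ are even, and $f_js_i=s_if_j=\delta_{ij}s_i$.

Since $U\neq0$ and $d>0$, there is a least positive weight $t$ with $U^t\neq0$. Take a nonzero $a\in U^t$ of definite parity. As $a\notin K$, there are homogeneous elements $b_1,b_2,b_3$ with $\eta_4(a,b_1,b_2,b_3)\neq0$. Let $d-t_i$ be the weight of $b_i$. Then $U^{t_i}\neq0$ by duality, and
\[ t_1+t_2+t_3=t+2d-1<t. \]
So every $t_i$ is zero, and the $b_i$ lie in $U^d$. The form $\eta_4$ is $U^0$-balanced. We may therefore assume that $b_1=b_2=b_3=s$, where $s=s_i$ for some $i$, and that $a=f_iaf_i$.

The form $\eta_4$ is odd, so $a$ is odd, and hence $t<d$. Choose $b\in f_iU^{d-t}f_i$ with $\langle a,b\rangle=1$. Then $ab$ is a multiple of $s$, and $\langle ab,f_i\rangle=1$, so $ab=s$. Both $a$ and $b$ have positive weight, so $as=sa=bs=0$. Apply \eqref{eqn_cocycle} to the sequence $(a,s,a,b,s)$. Every term but the third vanishes, leaving $\eta_4(a,s,s,s)=0$. This is the desired contradiction.
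\end{proof}

\section{Computing characteristic classes} \label{sec_main}

In this section we combine the two preceding sections to prove the main theorem, and then show that its range cannot be enlarged.

\subsection{The main theorem}

\begin{theorem} \label{thm_main}
Let $A$ be a symplectic $\ai$-algebra with simple factors $\End(\gf^{p_i|q_i})$, $1\leq i\leq r$. Put $N_i:=|p_i-q_i|$, and let $x^{(i)}$ be the sequences \eqref{eqn_x}. If $2k<2g-2+n$, then
\[ c^k_{g,n}(A)=\sum_{i=1}^rN_i^n\,c^k_{g,n}(\gf_{x^{(i)}}). \]
If $(A,m_2)$ is semisimple, the formula holds in all degrees.
\end{theorem}

\begin{proof}
Let $B$ and $z$ be as in Proposition \ref{prop_split}. There is nothing to prove if $B=0$. Otherwise give $B$ a weighting of level $\frac12$, using Theorem \ref{thm_weighting}. The nonzero entries of $\phi_l$ then have total weight at most $\frac12+(l-3)$, for \emph{every} $l$. For $l=3,4$ this is the definition of a weighting. For $l\geq5$ it holds because the total weight is at most $l/2$. Multiplication by $z$ does not lower weights, so the same bounds hold after inserting $z$ in corners.

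Suppose that a graph $\Gamma$ of degree $k$ has nonzero amplitude in $B$, with these insertions. Adding up the weights in a contributing state gives
\[ \tfrac12|E(\Gamma)|\leq\tfrac12|V(\Gamma)|+k, \]
that is, $2g-2+n\leq2k$. So in the stated range all these amplitudes vanish, and the theorem follows from Proposition \ref{prop_split}.
\end{proof}

\subsection{Optimality of the range}

For $\epsilon\in\gf$ let $A_\epsilon:=\gf[t]/(t^2-\epsilon)$, regarded as purely even. Write its elements as $a=\alpha(a)+\beta(a)t$, and put
\[ \langle a,b\rangle:=\beta(ab),\qquad\phi_5(a_1,\ldots,a_5):=\beta(a_1)\cdots\beta(a_5),\qquad\phi_l:=0\quad\text{for }l\neq3,5. \]
The identity $\beta(ab)=\alpha(a)\beta(b)+\beta(a)\alpha(b)$ makes the terms of $\{h_3,h_5\}$ cancel in pairs. Also $\{h_5,h_5\}=0$, because $m_4$ takes values in $\gf1$ and $\beta(1)=0$. So $A_\epsilon$ is a symplectic $\ai$-algebra; it is one of the even Moore algebras of \cite{lazarev}. The algebra $A_0$ has no simple factors, so for it the right-hand side in Theorem \ref{thm_main} is zero.

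\begin{theorem} \label{thm_sharp}
For every even $g\geq2$ the class $c^g_{g,2}(A_0)$ is nonzero. Thus the formula of Theorem \ref{thm_main} fails for infinitely many triples with $2k=2g-2+n$.
\end{theorem}

We use the following facts about Hodge classes. For $g\geq2$ the class $\lambda_g\lambda_{g-1}$ vanishes on the boundary divisors of $\Mb_{g,n}$ other than those of rational tails \cite{faber}. For positive $l_i$ with $\sum l_i=g-2+n$,
\begin{equation} \label{eqn_hodge}
\int_{\Mb_{g,n}}\lambda_g\lambda_{g-1}\prod_i\psi_i^{l_i}=\frac{(2g-3+n)!}{(2g-1)!}\cdot\frac{b_g}{\prod_i(2l_i-1)!!},
\end{equation}
where $b_g\neq0$ depends only on $g$; see \cite{GP} and \cite{LX}. By the string equation and induction on $n$, the formula remains true when one $l_i$ is zero, with $(-1)!!=1$.

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Fix $j\geq1$ and take $n=2$. In the basis $1,t$ each edge pairs $1$ with $t$. The nonzero entries at the vertices are $\phi_3(1,1,t)=1$ and its rotations, $\phi_3(t,t,t)=\epsilon$, and $\phi_5(t,\ldots,t)=1$. Counting the occurrences of $t$ shows that a contributing state on a graph of genus $g$ and degree $2j$ has exactly $g-2j$ vertices of type $(t,t,t)$. Hence
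\begin{equation} \label{eqn_epsilon}
c^{2j}_{g,2}(A_1)=0\quad\text{for }g<2j,\qquad c^{2j}_{g,2}(A_1)=c^{2j}_{g,2}(A_0)\quad\text{for }g=2j.
\end{equation}

The algebra $A_1$ is semisimple, with idempotents $e_\pm=(1\pm t)/2$, and $\beta(e_\pm)=\pm\frac12$. Lemma \ref{lem_balanced} changes $\phi_5$ by the coboundary of a cyclic form of order four. This does not change $\phi_5(e_\pm,\ldots,e_\pm)$, since such a form vanishes on $(e_\pm,\ldots,e_\pm)$. So by \eqref{eqn_x} both simple factors have $x_0^4=4$ and $y_1=\frac1{16}$. By Theorem \ref{thm_main}, formula \eqref{eqn_onedim} and Theorem \ref{thm_kappa},
\[ c^{2j}_{g,2}(A_1)=4^gQ. \]
Here $Q$ is a polynomial in the $\kappa$ classes which does not depend on $g$, and in which $\kappa_1^j$ has a nonzero coefficient.

Let $\pi:\Mb_{g,2+m}\to\Mb_{g,2}$ forget the last $m$ points. By \cite[\S1]{AC}, the class $\pi_*\prod_{i=1}^m\psi_{2+i}^{k_i+1}$ equals $\kappa_{k_1}\cdots\kappa_{k_m}$ plus monomials with fewer factors. The same push-forward formula holds after multiplying both sides by a power of $\psi_1$. So $Q$ is a combination of these push-forwards, with $k_i\geq1$ and $\sum k_i=j$. Its coefficients do not depend on $g$, and the unique term with $m=j$ occurs. In \eqref{eqn_hodge} a term with $m$ extra points contributes the factor $2g(2g+1)\cdots(2g+m-1)$. Thus, for $g>j$,
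\[ \int_{\Mb_{g,2}}\lambda_g\lambda_{g-1}\psi_1^{g-j}\,Q=\frac{b_g}{(2g-2j-1)!!}\,p(2g), \]
where $p$ is a polynomial of degree exactly $j$ with $p(0)=0$.

The class $\lambda_g\lambda_{g-1}\psi_1$ vanishes on every boundary divisor of $\Mb_{g,2}$, since $\psi_1$ vanishes on the rational tail divisor. A class which restricts to zero on $\M_{g,2}$ is a sum of Gysin images from the boundary divisors \cite{deligne}. So the integral vanishes whenever $Q=0$ on $\M_{g,2}$. By \eqref{eqn_epsilon} this gives $p(2g)=0$ for $j<g<2j$. Together with zero, these are $j$ distinct roots of $p$. Therefore $p(4j)\neq0$, and $Q\neq0$ on $\M_{2j,2}$. The theorem follows from the second part of \eqref{eqn_epsilon}.
\end{proof}

\section{Applications} \label{sec_applications}

In this section we return to the two questions of the introduction.

\subsection{The classes which occur}

\begin{cor} \label{cor_span}
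If $2k<2g-2+n$, then the classes $c^k_{g,n}(A)$, as $A$ runs over all symplectic $\ai$-algebras, span exactly the polynomials in $\kappa_1,\kappa_2,\ldots$ of cohomological degree $k$.
\end{cor}

\begin{proof}
By Theorem \ref{thm_main} and \eqref{eqn_onedim} they span the same space as the $W_\mu$ with $2|\mu|=k$. Now apply Theorem \ref{thm_kappa}.
\end{proof}

\begin{cor}
The following classes are not linear combinations of characteristic classes:
\begin{enumerate}
\item the class $\psi_1+\ldots+\psi_n\in H^2_{g,n}$, for $g\geq3$ and $n\geq1$;
\item the pull-back to $H^6_{3,n}$ of a generator of $H^6(\M_3)$, for $n\geq9$.
\end{enumerate}
\end{cor}

\begin{proof}
Both lie in the range of Corollary \ref{cor_span}. For $g\geq3$ the classes $\kappa_1,\psi_1,\ldots,\psi_n$ are linearly independent on $\M_{g,n}$ \cite{AC2}, which proves (1).

By Looijenga \cite{looijenga3}, $H^6(\M_3)$ is one-dimensional and has weight $12$. A generator is therefore nonzero on a six-torus linking a point at which six boundary divisors meet \cite{deligne}. This torus lifts to $\M_{3,n}$, by marking $n$ smooth points of the corresponding nodal curve. So the pull-back is nonzero and spans a Hodge structure of weight $12$. Polynomials in the $\kappa$ classes in this degree have weight $6$, which proves (2).
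\end{proof}

\subsection{Algebras with the same class}

Replacing $u$ by $-u$ identifies $\gf_x$ with $\gf_{-x}$. Define the \emph{type} of $A$ to be the finite multiset of pairs $(N_i,\pm x^{(i)})$ taken over those simple factors for which $N_i>0$. The next result sharpens the sufficient condition of Theorem \ref{thm_invariance} to a necessary and sufficient one in our range. Applied with $A'=A$, it also shows that the type does not depend on the choices made in section \ref{sec_reduction}.

\begin{cor}
For symplectic $\ai$-algebras $A$ and $A'$ the following are equivalent:
\begin{enumerate}
\item $A$ and $A'$ have the same type;
\item $c^k_{g,n}(A)=c^k_{g,n}(A')$ whenever $2k<2g-2+n$;
\item for each $k$ and $n$, we have $c^k_{g,n}(A)=c^k_{g,n}(A')$ for all sufficiently large $g$.
\end{enumerate}
In particular, algebras with the same characteristic class have the same type.
\end{cor}

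\begin{proof}
Theorem \ref{thm_main} shows that (1) implies (2), and clearly (2) implies (3). Assume (3). In a fixed degree, and for large $g$, the monomials in the $\kappa$ classes are linearly independent on $\M_{g,n}$, by \cite{miller} and \cite{looijenga}. By Theorem \ref{thm_kappa} so are the $W_\mu$. Hence, for each $\mu$ and $n$, the coefficient
\[ \sum_{(N,\pm x)}(x_0^4)^{g-1}(Nx_0^2)^n\,y^\mu \]
of $W_\mu$ is the same for the two types when $g$ is large. It is a sum of exponential functions of $g$ with nonzero bases, so it is the same for all $g$.

Up to the nonzero factor $Nx_0^2$, each summand is a character of the monoid of triples $(g-1,n-1,\mu)$ with $g,n\geq1$, where partitions are combined by taking unions. Distinct characters are linearly independent. Finally, the character determines $x_0^4$, $Nx_0^2$ and $y$. Since $N>0$, these determine $N$ and $x_0^2$, and hence the pair $(N,\pm x)$. So the two types coincide.
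\end{proof}

\begin{rem}
Theorem \ref{thm_sharp} shows that the type does not determine the class on the line $2k=2g-2+n$. However, the classes found there are still polynomials in the $\kappa$ classes. So we have not shown that the range in Corollary \ref{cor_span} is optimal, and we do not know whether that corollary holds in all degrees.
\end{rem}

\end{document}
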